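\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{On transition probability bounds for growing graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Huang's transition probability upper bounds for lazy random walk on an increasing sequence of finite graphs, with the original hypotheses and constants. Evolving sets are replaced by one self-contained induction on time, in the style of Lov\'asz and Simonovits. It bounds the probability of every set of vertices at once.
\end{abstract}

\section{Introduction}\label{sec:intro}
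This note concerns random walk on a graph that grows according to a schedule fixed in advance. Such a walk is a time-inhomogeneous Markov chain, typically with no invariant measure, and its behavior depends on the speed of growth. For instance, on ball-like domains of radius $\rho(t)$ in $\Z^d$, $d\ge3$, it is transient when $\int_1^\infty\rho(t)^{-d}dt<\infty$ and, under further assumptions, recurrent otherwise \cite{DHS}. For general non-decreasing conductances, the recurrence and transience conjectures of \cite{ABGK} were recently proved by electrical methods in \cite{LP} (see also \cite{Mo}). The transience theorem there needs a transient initial graph, so it does not apply to growing finite graphs.

Estimates at a fixed time, for non-decreasing vertex weights, are derived from isoperimetry in \cite{DHMP} and from Nash profiles in \cite{DHZ}. For growing finite graphs, Huang \cite[Theorem 1.2]{H} bounds the transition probability by an inverse volume plus a term whose decay is governed by the isoperimetric profiles, and deduces transience criteria. Our purpose is to give a simpler proof of that theorem.

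The argument in \cite{H}, the only one known to us, uses the evolving sets of Morris and Peres \cite{MP}. It takes from \cite{DHMP} a time-dependent version of this process, its martingale property, its relation to the walk, and a one-step estimate for its fractional moments. It then truncates by Doob's inequality, passes to a size-biased law, and closes a recursion with \cite[Lemma 12]{MP}. We use none of these. Instead we verify the bound itself by induction on time, with convexity and the binomial series as the only tools.

This type of induction is due to Lov\'asz and Simonovits \cite{LS1,LS2}, and for holding probability $1/2$ the splitting \eqref{eq:split} below is theirs. Its kinship with evolving sets is known, see e.g.\ \cite{CKL}. Closest to our Proposition \ref{ppn:sets} is a bound of Kwok and Lau \cite[Theorem 2.2]{KL} for the lazy walk on a fixed graph: if sets of volume at most $l$ have conductance at least $\phi$, then at time $t$ a set of volume $r\le l$ has probability at most $r/l+\sqrt r\,(1-\phi^2/8)^t$. We add two observations. First, a bound of this shape increases with $r$, so it survives the growth of the graph. Second, it is trivial once either term reaches $1$, so each step needs the isoperimetric profile only up to a single, deterministic scale. This yields the recursion of \cite{H} with no averaging over scales.

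\subsection{Framework and main results}\label{framework}
Let $\G_t=(V_t,E_t)$, $t=0,1,\dots$, be an increasing sequence of finite connected graphs with at least two vertices, in which loops and multiple edges may occur. Denote by $\pi^{(t)}(x,y)=\pi^{(t)}(y,x)$ the number of edges of $\G_t$ joining $x$ and $y$. For $x\in V_t$, sets $A,B\subseteq V_t$ and a function $f$ on $V_t$, put
\begin{gather*}
\pi^{(t)}(x):=\sum_{y\in V_t}\pi^{(t)}(x,y),\qquad
\pi^{(t)}(A,B):=\sum_{x\in A,\,y\in B}\pi^{(t)}(x,y),\\
\pi^{(t)}(f):=\sum_{x\in V_t}\pi^{(t)}(x)f(x),\qquad
\pi^{(t)}(A):=\pi^{(t)}(1_A).
\end{gather*}
The degrees $\pi^{(t)}(x)$ and the volume $v(t):=\pi^{(t)}(V_t)$ are non-decreasing in $t$. With $A^c=V_t\setminus A$ and $\inf\varnothing=\infty$, the isoperimetric profile and Cheeger constant of $\G_t$ are
\begin{align}\label{def:isop}
\phi_t(r):=\inf\Big\{\frac{\pi^{(t)}(A,A^c)}{\pi^{(t)}(A)}:\ 0<\pi^{(t)}(A)\le r\wedge\frac{v(t)}{2}\Big\},\qquad
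\Phi_t:=\phi_t\Big(\frac{v(t)}{2}\Big).
\end{align}
The walk $\{X_t\}$ starts at $x_0\in V_0$, and its step from time $t$ to $t+1$ leads from $x$ to $y$ with probability $\pi^{(t)}(x,y)/\pi^{(t)}(x)$. We write $P(s,x;t,y):=\bP(X_t=y\,|\,X_s=x)$.

\begin{thm}[{\cite[Theorem 1.2]{H}}]\label{thm-main}
Let $\gamma\in(0,1/2]$, and suppose that $P(t,x;t+1,x)\ge\gamma$ for all $t$ and $x\in V_t$. Fix $\alpha\in(0,1)$ and put $c_+:=2\alpha(1-\alpha)\gamma^2/(1-\gamma)^2$. For each $s\ge1$ define $L^{(s)}_s:=\pi^{(0)}(x_0)^{\alpha-1}$ and
\begin{align}\label{eq:iter}
L^{(s)}_{u+1}:=\max\Big\{\ell>0:\ \int_{\ell/2}^{L^{(s)}_u/2}\frac{dz}{c_+z\,\phi_u^2\big(z^{1/(\alpha-1)}\big)}\ge1\Big\},\qquad u\ge s.
\end{align}
Then for every $t\ge2$ and $y\in V_t$,
\begin{align}\label{first-bd}
P(0,x_0;t,y)\le\min_{1\le s\le t-1}\Big\{\frac{2\pi^{(t)}(y)}{v(s)}+\pi^{(t)}(y)^{1-\alpha}L^{(s)}_t\Big\}.
\end{align}
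If moreover all degrees are at most $\Delta$, then with $c_\star:=\gamma^2/(2(1-\gamma)^2)$,
\begin{align}\label{second-bd}
P(0,x_0;t,y)\le 2\Delta\Big(\frac{1}{v(\lfloor t/2\rfloor)}+e^{-c_\star\sum_{u=\lfloor t/2\rfloor}^{t-1}\Phi_u^2}\Big).
\end{align}
\end{thm}

\begin{remark}
In \eqref{eq:iter} we read $1/\infty=0$. The maximum exists, since $\phi_u(r)\ge\Phi_u\in(0,\infty)$ with equality for large $r$, so that the integral is continuous in $\ell$ and diverges as $\ell\downarrow0$.
\end{remark}

The induction is carried out on the following stronger form of \eqref{first-bd}.

\begin{ppn}\label{ppn:sets}
In the setting of Theorem \ref{thm-main}, fix $s\ge1$ and let $L_u:=L^{(s)}_{u\vee s}$. Then for all $u\ge0$ and $f:V_u\to[0,1]$,
\begin{align}\label{eq:claim}
\E f(X_u)\le\frac{2\pi^{(u)}(f)}{v(s)}+L_u\,\pi^{(u)}(f)^{1-\alpha}.
\end{align}
\end{ppn}

\section{Proof of Theorem \ref{thm-main} and Proposition \ref{ppn:sets}}\label{sec:2}

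\noindent
\emph{Proof of Proposition \ref{ppn:sets}.}
Write $\beta:=1-\alpha$. The left side of \eqref{eq:claim} minus the right side is a convex function of $f$ on the cube $[0,1]^{V_u}$, hence is largest at a corner. So at each time it is enough to check indicators $f=1_A$. At time $0$, the left side vanishes if $x_0\notin A$, and the last term is at least $1$ if $x_0\in A$.

Assume \eqref{eq:claim} at time $u$. Since $X_{u+1}\in V_u$, and $\pi^{(u)}\le\pi^{(u+1)}$ on $V_u$, it suffices to show for non-empty $A\subseteq V_u$ that
\begin{align}\label{eq:goal}
\bP(X_{u+1}\in A)\le\frac{2r}{v(s)}+L_{u+1}r^\beta,\qquad\text{where } r:=\pi^{(u)}(A).
\end{align}
Put $R:=\pi^{(u)}(A,A^c)/r\le1$ and $\kappa:=\gamma/(1-\gamma)\le1$. The function $g(x):=\bP(X_{u+1}\in A\,|\,X_u=x)$ on $V_u$ is the average of the two functions
\begin{align}\label{eq:split}
f_\pm:=g\pm\kappa\,|g-1_A|.
\end{align}
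Both take values in $[0,1]$. Indeed, $f_\pm=(1\pm\kappa)|g-1_A|$ off $A$ and $1-f_\pm=(1\mp\kappa)|g-1_A|$ on $A$, while $|g-1_A|\le1-\gamma=1/(1+\kappa)$ by laziness. The symmetry of $\pi^{(u)}(\cdot,\cdot)$ gives $\pi^{(u)}(g)=r$ and $\pi^{(u)}(|g-1_A|)=2Rr$. Thus $\pi^{(u)}(f_\pm)=(1\pm\delta)r$ with $\delta:=2\kappa R$, and $\delta\le1$ because $f_-\ge0$. Averaging \eqref{eq:claim} over $f_+$ and $f_-$, we obtain
\begin{align}
\bP(X_{u+1}\in A)=\E g(X_u)
&\le\frac{2r}{v(s)}+L_ur^\beta\,\frac{(1+\delta)^\beta+(1-\delta)^\beta}{2}\nonumber\\
&\le\frac{2r}{v(s)}+L_ur^\beta e^{-c_+R^2}.\label{eq:step}
\end{align}
For the last step, the binomial coefficients $\binom{\beta}{2k}$, $k\ge1$, are all negative, so the fraction is at most $1+\binom\beta2\delta^2=1-c_+R^2$.

If $u<s$, then $L_{u+1}=L_u$ and \eqref{eq:step} gives \eqref{eq:goal}. If $r>v(s)/2$, then \eqref{eq:goal} is trivial. So let $u\ge s$ and $r\le v(s)/2\le v(u)/2$. By \eqref{def:isop} we then have $0<\phi_u(z^{-1/\beta})\le R$ for all $0<z\le r^{-\beta}$. Hence, for $m:=L_u\wedge2r^{-\beta}$ and $\ell:=me^{-c_+R^2}$, the integral in \eqref{eq:iter} is at least
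\begin{align*}
\int_{\ell/2}^{m/2}\frac{dz}{c_+zR^2}=1,\qquad\text{so that}\qquad L_{u+1}\ge me^{-c_+R^2}.
\end{align*}
When $m=L_u$, this and \eqref{eq:step} give \eqref{eq:goal}. When $m=2r^{-\beta}$, the bound $c_+R^2\le1/2$ yields $L_{u+1}r^\beta\ge2e^{-1/2}>1$, and \eqref{eq:goal} is again trivial.
\qed

\medskip
\noindent
\emph{Proof of Theorem \ref{thm-main}.}
Taking $u=t$ and $f=1_{\{y\}}$ in \eqref{eq:claim} gives \eqref{first-bd}. For \eqref{second-bd} choose $s=\lfloor t/2\rfloor$ and $\alpha=1/2$, so that $c_+=c_\star$. As $\phi_u\ge\Phi_u$, the definition \eqref{eq:iter} implies $\log(L_u/L_{u+1})\ge c_\star\Phi_u^2$ for $u\ge s$. Summing over $u$ and using $L_s\le1$, we get $L_t\le\exp(-c_\star\sum_{u=s}^{t-1}\Phi_u^2)$. Now insert this and $1\le\pi^{(t)}(y)\le\Delta$ into \eqref{first-bd}.
\qed

\begin{remark}
The theorem remains true with the larger constants $c_+/(2\gamma)$ and $c_\star/(2\gamma)$, which are of order $\gamma$ rather than $\gamma^2$. To see this, let $q:=(g-\gamma1_A)/(1-\gamma)$, which takes values in $[0,1]$, and replace \eqref{eq:split} by
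\begin{align*}
g=\gamma\,(q\vee1_A)+\gamma\,(q\wedge1_A)+(1-2\gamma)\,q.
\end{align*}
The three functions have $\pi^{(u)}$-masses $(1+\delta)r$, $(1-\delta)r$ and $r$, where now $\delta:=R/(1-\gamma)\le1$. The factor multiplying $L_ur^\beta$ is then at most $1-\gamma\alpha\beta\delta^2=1-c_+R^2/(2\gamma)$. Since $\gamma\alpha\beta\delta^2\le1/2$, the rest of the proof is unchanged.
\end{remark}

\end{document}
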